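\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\Map}{Map}
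\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\THH}{THH}

\begin{document}

\title{Hermitian redshift and the top cardinality of the $K(n)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semiadditive cardinality of $B^nC_p$ is a strict unit of the $K(n)$-local sphere. We show that at the prime $2$ this strict unit is nontrivial at every height, and that its square root obeys an analogue of the second supplement to quadratic reciprocity. At odd heights we determine its order for all primes. The proof rests on two redshift theorems for Hermitian $K$-theory: it computes cardinalities one height up, and it carries the Real structure on Lubin--Tate theory from height $n$ to height $n+1$.
\end{abstract}

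\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The number $2$ has a square root in a cyclotomic field, namely $\zeta_8+\zeta_8^{-1}$. Hence an automorphism $g$ of $\overline{\QQ}$ with $2$-adic cyclotomic character $\chi(g)$ satisfies
\begin{equation}\label{eq:gauss}
g(\sqrt2)/\sqrt2=(-1)^{(\chi(g)^2-1)/8}.
\end{equation}
For a Frobenius element, this is the second supplement to the law of quadratic reciprocity.

Each ingredient of (\ref{eq:gauss}) has a counterpart at chromatic height $n$. The field $\QQ$ is replaced by the $K(n)$-local sphere $\Sph_{K(n)}$, and $\overline{\QQ}$ by the Lubin--Tate spectrum $E_n$ over $\overline{\FF}_p$. There is a cyclotomic character $\chi\colon\Aut(E_n)\to\ZZ_p^\times$, defined by the action on higher roots of unity \cite{CSY3}. Finally, ambidexterity \cite{HL,CSY1} attaches to each $\pi$-finite space $A$ a \emph{cardinality} $|A|\in\pi_0\Sph_{K(n)}$, which lifts to the telescopic sphere $\Sph_{T(n)}$. The role of $p=|C_p|$ passes to the first invertible term of the sequence $|C_p|,|BC_p|,|B^2C_p|,\dots$, which is $|B^nC_p|$ \cite{CSY2}. We call it the \emph{top cardinality}. This paper proves (\ref{eq:gauss}) at every height.

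\subsection{The top cardinality}

The top cardinality determines $|A|$ for every $(n-1)$-connected $\pi$-finite $p$-space $A$ \cite[Theorem A]{CSY2}. Character theory shows that its image in $\pi_0E_n$ is $1$. Carmeli and Yuan discovered that this does not settle its value in the sphere.

\begin{thm}[Carmeli--Yuan {\cite[Theorem A]{CY}}]\label{thm:CY}
In $\pi_0\Sph_{K(1)}$ one has $|BC_p|=1$ for odd $p$, while $|BC_2|=1+\eta\zeta$ has order $2$.
\end{thm}

They deduce this from Friedlander's identification of $\Sph_{K(1)}$ with the localized Grothendieck--Witt spectrum of a finite field, and leave the cardinalities at greater heights open. They also record an observation of Schlank: the top cardinality is canonically a \emph{strict unit} \cite[\S5.5]{CY}. That is, it extends to a map of spectra
\[
c_n\colon\ZZ\to\Sph_{K(n)}^\times,
\]
which encodes the coherent multiplicativity of $V\mapsto|B^nV|$. Homotopy classes of strict units form a group, which we write multiplicatively.

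\subsection{Outline of results}

\subsubsection{The order of the top cardinality}

Let $w_n$ be the largest power of $p$ which divides $a^n-1$ for all $a\in\ZZ_p^\times$. It equals $1$ unless $p-1$ divides $n$. For even $n$ it is the $p$-part of the denominator of $B_n/2n$, where $B_n$ is the Bernoulli number.

\begin{thmx}\label{thm:A}
Let $n\ge1$.
\begin{enumerate}
\item At the prime $2$, the strict unit $c_n$ is not a square. In particular it is nontrivial, and so is its lift to $\Sph_{T(n)}$.
\item At every prime, $c_n^{w_n}=1$.
\end{enumerate}
Consequently, for every odd $n$, the strict unit $c_n$ is trivial if $p$ is odd and has order exactly $2$ if $p=2$.
\end{thmx}

Part (2) is a descent argument. Part (1) is the substantial assertion, and it follows from an exact formula. Let $p=2$. The strict square roots of $c_n$ in $E_n$ form a torsor under $K(\FF_2,n)$. A group $G$ acting on $E_n$ therefore carries a \emph{Kummer class} $\kappa_G(E_n)\in H^{n+1}(G;\FF_2)$, the obstruction to an invariant square root. At height $0$ this class is the left side of (\ref{eq:gauss}).

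\begin{thmx}[Second supplement at height $n$]\label{thm:B}
Let $p=2$, let $n\geq 1$, and let $g\in\Aut(E_n)$. Let $G=C_2\times\ZZ$ act on $E_n$ through the formal inverse $\psi^{-1}$ and $g$. Write $H^*(G;\FF_2)=\FF_2[x,y]/(y^2)$, with $x$ pulled back from $C_2$ and $y$ from $\ZZ$. Then
\[
\kappa_G(E_n)=\frac{\chi(g)^2-1}{8}\cdot x^ny .
\]
\end{thmx}

\begin{rem}
These results fall short of computing all $K(n)$-local cardinalities. The nontriviality in Theorem \ref{thm:A} concerns the strict unit: for $p=2$ and $n\ge2$ we do not decide whether its underlying element of $\pi_0$ differs from $1$. When $n$ is even and divisible by $p-1$ we only bound the order of $c_n$, and for odd $p$ we have no lower bound.
\end{rem}

\subsubsection{Hermitian redshift}

We know of no analogue of Friedlander's theorem above height $1$. Instead, we use Grothendieck--Witt theory to climb one height at a time. For a $T(n)$-local commutative ring spectrum $S$, let $\cC_S$ be the $\infty$-category of dualizable $T(n)$-local $S$-modules, and put
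\[
\cK(S)=L_{T(n+1)}K(\cC_S).
\]
Duality gives an action of $C_2$ on this ring. Let $\sigma$ be the sign representation, and $a_\sigma\colon S^0\to S^\sigma$ the inclusion of the poles.

\begin{thmx}\label{thm:C}
Let $n\ge0$ and let $p$ be any prime.
\begin{enumerate}
\item For a $\pi$-finite $p$-space $A$, the cardinality $|A|\in\pi_0\cK(S)^{hC_2}$ is the class of the symmetric bilinear form $\int_A\langle1\rangle$ on $S[A]$ constructed in \cite[\S3]{CY}.
\item There is a $C_2$-equivariant map $j\colon\Sigma^\sigma S^\times\to\cK(S)^\times$ such that, for $N\ge n+1$, the strict unit $|B^NC_p|$ of $\cK(S)$ is equivariantly homotopic to
\[
\ZZ\xrightarrow{|B^NC_p|}S^\times\xrightarrow{a_\sigma}\Sigma^\sigma S^\times\xrightarrow{j}\cK(S)^\times .
\]
The map and the homotopy are natural in $S$.
\end{enumerate}
\end{thmx}

Without the $C_2$-action, part (1) is due to Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BMCSY1,BMCSY2}, and our proof combines their descent theorem with the formalism of \cite{CY}. Part (2) shows why the action is needed. The map $a_\sigma$ is null once the action is forgotten, so ordinary $K$-theory trivializes the top cardinality. Hermitian $K$-theory instead multiplies the cardinality of the previous height by an Euler class.

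To see that repeated multiplication by this Euler class never gives zero, we map back to Lubin--Tate theory. The terms ``closed'' and ``real'' below are defined in \S\ref{sub:LT}; they mean that the residue field is algebraically closed and that $C_2$ acts by $\psi^{-1}$.

\begin{thmx}\label{thm:D}
Let $n\ge0$, and let $E$ be a closed Lubin--Tate ring of height $n+1$ with a real action of $G=C_2\times\ZZ$. There are closed Lubin--Tate rings $E'$ of height $n+1$ and $E^\sharp$ of height $n$, with real actions, and $G$-equivariant maps of commutative ring spectra
\[
E\longrightarrow E'\longleftarrow\cK(E^\sharp).
\]
Here $G$ acts on $\cK(E^\sharp)$ through its action on $E^\sharp$, combined with duality via $G\to C_2$.
\end{thmx}

This plays the part of the comparison between the Hermitian $K$-theory of $\mathbb{C}$ and $KO$. Non-equivariant maps from $K(E_n)$ to a Lubin--Tate theory of height $n+1$ exist by the chromatic Nullstellensatz \cite{BSY}, but that argument does not control symmetries. Our map is explicit. It starts from Yuan's idea of proving redshift through Tate constructions \cite{Yuan}, and is modelled on the computation of $\THH$ for perfectoid rings \cite{BMS2}.

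\subsubsection*{Outline of paper}
In \S\ref{sec:prelim} we set up strict cardinalities and their Kummer classes. Theorem \ref{thm:C} is proved in \S\ref{sec:GW} and Theorem \ref{thm:D} in \S\ref{sec:real}. In \S\ref{sec:comp} we combine them to reduce Theorem \ref{thm:B} to (\ref{eq:gauss}), and then prove Theorem \ref{thm:A}.

\section{Strict cardinalities and Kummer classes}\label{sec:prelim}

All ring spectra are commutative and $p$-local unless we say otherwise, and $T(0)=K(0)=\QQ$. We write $R^\times$ for the connective spectrum of units of $R$. Fix an integer $N\ge1$. Our induction will follow the single space $B^NC_p$ through the heights $0,1,\dots,N$.

\subsection{Cardinalities}

Let $\cS_N$ be the $\infty$-category of $N$-truncated $\pi$-finite $p$-spaces, and $\Span$ its $\infty$-category of spans. Let $\Cat^\oplus$ denote the $p$-typically $N$-semiadditive $\infty$-categories. By work of Harpaz \cite{Har}, in the $p$-typical form of \cite[\S2]{CY}, $\Span$ is the initial commutative algebra in $\Cat^\oplus$. For any other commutative algebra $\cC$, the functor $\iota\colon\Span\to\cC$ gives a map of commutative monoids
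\[
|-|\colon(\cS_N^\simeq,\times)=\End_{\Span}(\mathrm{pt})\longrightarrow\End(\one_\cC).
\]
For a $T(n)$-local ring $R$ and $\cC=\cC_R$, this is the \emph{cardinality map} $\cS_N^\simeq\to\Omega^\infty R$. It is natural in $R$.

There is a second description. The functor represented by $\mathrm{pt}$ is the initial lax symmetric monoidal functor from $\Span^\op$ to spaces. The cardinality map is the value at $\mathrm{pt}$ of its unique map to $A\mapsto\Omega^\infty R^A$. The latter functor can be recognized as follows.

\begin{prop}[{\cite{Har}, \cite{BMS}; see \cite[\S2, \S3.1.3]{CY}}]\label{prop:unique}
Consider lax symmetric monoidal functors $M\colon\Span^\op\to\Sp_{T(n)}$ which satisfy the Segal condition $M(A)\simeq M(\mathrm{pt})^A$. Evaluation at $\mathrm{pt}$ is an equivalence from the $\infty$-category of such functors to that of $T(n)$-local commutative rings.
\end{prop}

If $n\le N$, then $|B^NC_p|$ is invertible in every $T(n)$-local ring. If $n<N$, then $B^NC_p\to\mathrm{pt}$ is moreover a $T(n)$-equivalence \cite[Theorems A and 4.4.5]{CSY2}.

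\subsection{Strictness}

Let $\cM\subseteq\cS_N^\simeq$ be the submonoid of spaces equivalent to $B^NV$ for a finite $\FF_p$-vector space $V$. It is a union of components, which is what will make it stable under the group actions that arise later. The next lemma adapts Quillen's argument for affine groups \cite{Qui2}.

\begin{lem}\label{lem:gp}
The functor $V\mapsto B^NV$ induces an equivalence $K(\FF_p)\simeq\cM^{\mathrm{gp}}$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the $\infty$-category of pairs $(V,\alpha)$ with $\alpha$ a point of $B^{N+1}V$. It has finite products, and the projection $\pi$ to finite $\FF_p$-vector spaces is a left fibration. Sending $(V,\alpha)$ to the space of paths from $0$ to $\alpha$ preserves products. It identifies $\mathcal D^\simeq$ with $\cM$, because $B\Aut(B^NV)\simeq(B^{N+1}V)_{h\mathrm{GL}(V)}$.

The projection has the section $s(V)=(V,0)$. For $X=(V,\alpha)$, the objects $X\times X$ and $X\times s\pi X$ are the pushforwards of $X$ along the diagonal and the first inclusion $V\to V\oplus V$. The automorphism $(a,b)\mapsto(a,b-a)$ therefore gives a natural isomorphism between them. It is symmetric monoidal, since both functors preserve products. On $\pi_*\cM^{\mathrm{gp}}$ we get $2=1+s\pi$, so $s$ and $\pi$ are inverse.
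\end{proof}

The groups $K_i(\FF_p)$ for $i>0$ are finite of order prime to $p$ \cite{Qui1}, whereas $\tau_{\ge1}R^\times$ is $p$-local. So the dimension $\cM^{\mathrm{gp}}\to\ZZ$ induces an equivalence
\begin{equation}\label{eq:strict}
\Map(\ZZ,R^\times)\xrightarrow{\ \sim\ }\Map(\cM^{\mathrm{gp}},R^\times).
\end{equation}
This step is Schlank's argument.

\begin{defn}
For a $T(n)$-local ring $R$ with $n\le N$, let $c_R\colon\ZZ\to R^\times$ correspond under (\ref{eq:strict}) to the cardinality map on $\cM$. For $R=\Sph_{K(n)}$ and $N=n$, this is the strict unit $c_n$ of the introduction.
\end{defn}

\begin{rem}\label{rem:anyaction}
Any action of a group on the commutative monoid $\cM$ is trivial on $\pi_0\cM=\mathbb N$. So (\ref{eq:strict}) is equivariant, with the trivial action on $\ZZ$. Thus an equivariant map $\cM^{\mathrm{gp}}\to R^\times$ gives an equivariant strict unit, whatever the action on $\cM$. The result is unchanged by precomposition with an equivariant, dimension-preserving map between two such copies of $\cM$.
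\end{rem}

\subsection{Lubin--Tate rings}\label{sub:LT}

Let $n\ge1$, and let $P$ be a perfect $\FF_p$-algebra with a formal group of exact height $n$. Lurie associates to it an even periodic $K(n)$-local ring $E_n(P)$ with $\pi_0E_n(P)/I_n=P$, where $I_n=(p,v_1,\dots,v_{n-1})$. For a complex periodic $K(n)$-local ring $R$, the space of maps $E_n(P)\to R$ is discrete. It is the set of ring maps $P\to\pi_0R/I_n$ equipped with an isomorphism of formal groups \cite[Theorems 5.0.2 and 5.4.1]{Lur}.

\begin{lem}\label{lem:recognize}
Let $R$ be even periodic. Suppose that the spectrum $R[v_n^{-1}]/(p,\dots,v_{n-1})$ is even, and that its $\pi_0$ is a perfect ring $P$. Then $L_{K(n)}R\simeq E_n(P)$.
\end{lem}

\begin{proof}
The ring $L_{K(n)}R$ is the $I_n$-completion of $R[v_n^{-1}]$. So it is even, and its $\pi_0$ reduces to $P$ modulo $I_n$. The resulting map $E_n(P)\to L_{K(n)}R$ is an equivalence after coning off $p,\dots,v_{n-1}$, and both sides are complete.
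\end{proof}

\begin{defn}
A \emph{closed Lubin--Tate ring} of height $n\ge1$ is a ring $E_n(k)$ with $k$ an algebraically closed field. At height $0$, it is a rational even periodic ring whose $\pi_0$ is an algebraically closed field. An action of $C_2\times\ZZ$ on such a ring is \emph{real} if the generator of $C_2$ acts on $\pi_{2i}$ by $(-1)^i$.
\end{defn}

In positive height an automorphism is determined by its effect on homotopy groups, so an action is real exactly when $C_2$ acts by $\psi^{-1}$. We need the following facts, all of which are elementary at height $0$.

\begin{prop}\label{prop:facts}
Let $E$ be a closed Lubin--Tate ring of height $n$.
\begin{enumerate}
\item One has $\cC_E=\Perf(E)$ \cite[Proposition 10.11]{Mat}.
\item The $K(n)$-local group algebra $E[B^n\ZZ/p^r]$ is a product of $p^r$ copies of $E$. The group $\mu_{p^r}(E)=[\Sigma^n\ZZ/p^r,E^\times]$, which indexes the factors, is cyclic, with $p$-torsion subgroup $\mu_p(E)$ \cite[\S5.3]{HL}, \cite{CSY3}.
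\item The space $\Map(\ZZ/p^r,\Sigma E^\times)$ is a $K(\mu_{p^r}(E),n+1)$. This is \cite[Proposition 8.14]{BSY} for $r=1$, and follows by induction in general.
\end{enumerate}
\end{prop}

The \emph{cyclotomic character} $\chi\colon\Aut(E)\to\ZZ_p^\times$ is the action on the groups $\mu_{p^r}(E)$. For $n\ge1$, its restriction to the automorphisms of the formal group is the determinant, up to inversion \cite[Theorem 5.8]{CSY3}. So $\chi$ is surjective, and takes a central element $a\in\ZZ_p^\times$ to $a^{\pm n}$.

\begin{defn}
The \emph{Kummer class} of a $T(n)$-local ring $R$, for $n\le N$, is the composite
\[
\kappa(R)\colon\ZZ/p\longrightarrow\Sigma\ZZ\xrightarrow{\Sigma c_R}\Sigma R^\times .
\]
It is null exactly when $c_R$ is a $p$-th power. If $G$ acts on a closed Lubin--Tate ring $E$ of height $n$, naturality makes $\kappa(E)$ a homotopy fixed point. We denote its class by
\[
\kappa_G(E)\in\pi_0\Map(\ZZ/p,\Sigma E^\times)^{hG}=H^{n+1}(G;\mu_p(E)).
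\]
\end{defn}

By Proposition \ref{prop:facts}(2), a map between closed Lubin--Tate rings of the same height is an isomorphism on $\mu_{p^r}$. If it is $G$-equivariant, it therefore preserves both $\chi$ and $\kappa_G$.

\section{Grothendieck--Witt theory and cardinalities at all heights}\label{sec:GW}

In this section we prove Theorem \ref{thm:C}. We first show that the cardinality of $A$ in $\cK(S)$ is represented by the object $S[A]$, compatibly with duality. We then compare this object with the cardinality of $A$ in $S$.

\subsection{Cardinalities as bilinear forms}

We recall what we need from \cite[\S3]{CY}. The group $C_2$ acts on $\Cat_\infty$ and on $\Cat^\oplus$ by passing to opposite categories. On rigid symmetric monoidal $\infty$-categories, duality trivializes this action \cite[Theorem 5.11]{HLAS}. A rigid commutative algebra $\cC$ in $\Cat^\oplus$ is thus naturally a commutative algebra in $(\Cat^\oplus)^{hC_2}$. The latter $\infty$-category is itself $p$-typically $N$-semiadditive. One obtains a lax symmetric monoidal functor
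\begin{equation}\label{eq:CA}
\Span^\op\to\Cat_\infty^{hC_2},\qquad A\mapsto\cC^A,
\end{equation}
natural in $\cC$, whose integration maps are left Kan extensions. The space $(\cC^\simeq)^{hC_2}$ is the space of nondegenerate symmetric bilinear forms in $\cC$.

Let $\Cat^{\mathrm{perf}}$ denote the small idempotent complete stable $\infty$-categories. Algebraic $K$-theory is the initial lax symmetric monoidal additive invariant of $\Cat^{\mathrm{perf}}$ \cite{BGT}. Similarly $(-)^\simeq$, being corepresented by the unit, is the initial lax symmetric monoidal functor to spaces. An initial object is uniquely fixed by any group action. Hence $K$, and the transformation $(-)^\simeq\to\Omega^\infty K$, are canonically equivariant for $(-)^\op$. This defines the $C_2$-action on $\cK(S)$.

\begin{thm}[Higher descent {\cite[Theorem A]{BMCSY1}}]\label{thm:descent}
On the objects of $\Cat^{\mathrm{perf}}$ with $L_n^f$-local mapping spectra, the functor $L_{T(n+1)}K$ preserves limits indexed by $\pi$-finite $p$-spaces.
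\end{thm}

\begin{prop}\label{prop:integrate}
There is a $C_2$-equivariant map of lax symmetric monoidal functors on $\Span^\op$,
\[
(\cC_S^A)^\simeq\longrightarrow\Omega^\infty\cK(S)^A,
\]
natural in $S$. In particular, the cardinality map of $\cK(S)$ is, as an equivariant map of commutative monoids, a composite
\begin{equation}\label{eq:cardK}
\cS_N^\simeq\longrightarrow\Span^\simeq\xrightarrow{\ \iota\ }\cC_S^\simeq\longrightarrow\Omega^\infty\cK(S),
\end{equation}
in which the first map sends $A$ to $A$.
\end{prop}

\begin{proof}
For $\cC=\cC_S$, the values of (\ref{eq:CA}) lie in $\Cat^{\mathrm{perf}}$, and its structure maps are exact in each variable. So $A\mapsto L_{T(n+1)}K(\cC_S^A)$ is a lax symmetric monoidal functor with $C_2$-action. It satisfies the Segal condition by Theorem \ref{thm:descent}. By Proposition \ref{prop:unique} it is $A\mapsto\cK(S)^A$, equivariantly and naturally in $S$. This gives the first claim.

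The $\infty$-category $\Span$ is rigid, so we may precompose with $(\Span^A)^\simeq\to(\cC_S^A)^\simeq$, and then with the map from the initial functor. Evaluating at $\mathrm{pt}$ gives (\ref{eq:cardK}). Its first map sends $A$ to the colimit of the constant diagram $\mathrm{pt}$ over $A$, which is $A$.
\end{proof}

Passing to $C_2$-fixed points, we see that the map from forms to $\cK(S)^{hC_2}$ is unital and commutes with $\int_A$. As $N$ is arbitrary, this proves Theorem \ref{thm:C}(1).

\subsection{The Euler class}

Let $\cC$ be rigid, and let $\Fac(\cC)$ be the space of diagrams $\one\to X\to\one$. Reversal of order makes the poset $[2]$ an object of $\Cat_\infty^{hC_2}$. It preserves the subcategories $\{1\}$, $\{0<2\}$ and $\{0\}\sqcup\{2\}$. Mapping these into $\cC$, and taking fibers over the unit, we obtain equivariant maps of commutative monoids
\begin{equation}\label{eq:fac}
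\End(\one)\xleftarrow{\ \mathrm{comp}\ }\Fac(\cC)\xrightarrow{\ \mathrm{mid}\ }\cC^\simeq .
\end{equation}
They record the composite and the middle object, and they are natural in $\cC$.

\begin{lem}\label{lem:trivial}
The $C_2$-action on the commutative monoid $\End(\one)$ is trivial, naturally in $\cC$.
\end{lem}

\begin{proof}
The full subcategory on the unit is rigid and has the same $\End(\one)$. So it suffices to treat the one-object categories $BM$, naturally in the commutative monoid $M$. We are then given an action of $C_2$ on the identity functor of the $\infty$-category of commutative monoids. The endomorphisms of this functor form the semiring $\mathrm{Fin}^\simeq$ \cite{GGN}, whose space of units $B\Sigma_1$ is contractible.
\end{proof}

Apply (\ref{eq:fac}) to the Picard groupoid of $\cC_S$, with associated spectrum $\pic(\cC_S)$. For a groupoid, $\mathrm{comp}$ is an equivalence. Moreover $[2]$ is weakly contractible and $\{0\}\sqcup\{2\}$ is a free orbit. The cofiber sequence $C_{2+}\to S^0\xrightarrow{a_\sigma}S^\sigma$ therefore identifies (\ref{eq:fac}) with
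\[
S^\times\xleftarrow{\ \sim\ }\tau_{\ge0}\hom(S^\sigma,\pic(\cC_S))\xrightarrow{\ a_\sigma^*\ }\pic(\cC_S).
\]
Here $S^\times$ has the trivial action, by Lemma \ref{lem:trivial}.

\begin{defn}
Let $j$ be the composite $\Sigma^\sigma S^\times\to\pic(\cC_S)\to\cK(S)^\times$, where the first map is adjoint to the inverse of the equivalence above. Non-equivariantly, that first map is the inclusion of $B\Aut(\one)$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
A point of $\Fac(\Span)$ is a diagram $B\to A\leftarrow B'$ in $\cS_N$. Its middle object is $A$, and its composite is $B\times_AB'$. Let $\mathcal F$ be the union of the components on which $A\in\cM$ and both arrows are equivalences. It is a submonoid. It is stable under $C_2$, because the dual of a span is its reverse. The maps $\mathrm{comp}$ and $\mathrm{mid}$ identify $\mathcal F$ with the copies of $\cM$ in $\End_\Span(\mathrm{pt})$ and in $\Span^\simeq$.

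The functor $\iota$ sends a point of $\mathcal F$ to a diagram $S\to S[A]\to S$. The second arrow is invertible because $N>n$, and the composite $|A|$ is invertible as well. So $\mathcal F$ maps to the space $\Fac$ of the Picard groupoid. By naturality of (\ref{eq:fac}), the two equivariant maps
\[
\mathcal F^{\mathrm{gp}}\xrightarrow{\iota\circ\mathrm{mid}}\pic(\cC_S)\to\cK(S)^\times,
\qquad
\mathcal F^{\mathrm{gp}}\xrightarrow{\iota\circ\mathrm{comp}}S^\times\xrightarrow{j\,a_\sigma}\cK(S)^\times
\]
are homotopic, naturally in $S$.

We pass to strict units using Remark \ref{rem:anyaction}. By (\ref{eq:cardK}), the first map gives $c_{\cK(S)}$. By the naturality in Lemma \ref{lem:trivial}, applied to $\iota$, the map $\End_\Span(\mathrm{pt})\to\Omega^\infty S$ is the cardinality map of $S$ with the trivial $C_2$-action. So the second map gives $j\,a_\sigma\,c_S$.
\end{proof}

\subsection{The effect on Kummer classes}

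From now on $G=C_2\times\ZZ$. If $G$ acts on $S$, we let it act on $\cK(S)$ as in Theorem \ref{thm:D}, and we regard $\sigma$ as a representation of $G$. Part (1) below is a form of cyclotomic redshift \cite{BMCSY1}; we include the short proof.

\begin{prop}\label{prop:step}
Let $E^\sharp$ and $E'$ be closed Lubin--Tate rings with $G$-action, of heights $n$ and $n+1\le N$. Let $f\colon\cK(E^\sharp)\to E'$ be an equivariant ring map.
\begin{enumerate}
\item The map $fj$ induces isomorphisms $\mu_{p^r}(E^\sharp)\cong\mu_{p^r}(E')$. In particular, the two cyclotomic characters agree on $\ZZ\subset G$.
\item If $p=2$, then $\kappa_G(E')=x\cdot\kappa_G(E^\sharp)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Both groups are cyclic of order $p^r$, so it suffices to prove injectivity for $r=1$. Let $\omega\in\mu_p(E^\sharp)$ be nonzero. Its suspension defines a rank one local system on $B^{n+1}C_p$. The colimit of this local system is the $K(n)$-local tensor product
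\[
E^\sharp\otimes_{E^\sharp[B^nC_p]}E^\sharp,
\]
formed using $\omega$ and the augmentation. These are projections to different factors of $E^\sharp[B^nC_p]$, so the colimit is zero. By Proposition \ref{prop:integrate}, the function $fj(\Sigma\omega)\colon B^{n+1}C_p\to\Omega^\infty E'$ has integral $0$. The constant function $1$ has integral $|B^{n+1}C_p|$, which is a unit. Hence $fj(\Sigma\omega)$ is nontrivial. The last assertion holds because $\ZZ$ acts trivially on $S^\sigma$.

(2) Apply $\hom(\ZZ/2,\Sigma-)$ to $fj$ and pass to connective covers. By Proposition \ref{prop:facts}(3) we get an equivariant map $\Sigma^{\sigma}\Sigma^{n+1}\FF_2\to\Sigma^{n+2}\FF_2$. It is an equivalence by (1), so it is the Thom isomorphism. By Theorem \ref{thm:C}(2), it takes $a_\sigma\kappa_G(E^\sharp)$ to $\kappa_G(E')$. Under the Thom isomorphism, $a_\sigma$ is multiplication by $w_1(\sigma)=x$.
\end{proof}

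\section{Hermitian $K$-theory of Lubin--Tate rings}\label{sec:real}

We now prove Theorem \ref{thm:D}. We construct a ring $z$ with a circle action, such that $z$ localizes to a closed Lubin--Tate ring of height $n$ and its fixed points localize to one of height $n+1$. The trace then connects the two. Write $\TT$ for the circle group, so that $O(2)=\TT\rtimes C_2$.

\subsection{The dihedral trace}

The symmetric monoidal functor $\Perf$ on associative ring spectra intertwines reversal of multiplication with $(-)^\op$. Reversal acts trivially on commutative rings. This makes $\Perf(R)$ a commutative algebra in $(\Cat^{\mathrm{perf}})^{hC_2}$, naturally in the commutative ring $R$. We call the resulting $C_2$-action on $K(R)$ \emph{reversal}. It is compared with the duality action at the end of \S\ref{sub:proofD}.

\begin{prop}\label{prop:trace}
Let $R$ be a commutative ring spectrum with an $O(2)$-action. There is a $C_2$-equivariant ring map $K(R)\to R^{h\TT}$, natural in $R$. Here $C_2$ acts on $K(R)$ by reversal combined with the action of $C_2\subset O(2)$ on $R$.
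\end{prop}

\begin{proof}
The $\infty$-category $\Cat^{\mathrm{perf}}$ is the symmetric monoidal localization of spectral categories at the Morita equivalences, and $\THH$ is the symmetric monoidal functor induced by the cyclic bar construction \cite{BGT}. The cyclic bar construction of the opposite of a spectral category is obtained by precomposing with the reflection of Connes' category $\Lambda$. This identification holds on the point-set level and respects smash products. The homotopy quotient of $|\Lambda|=B\TT$ by the reflection is $BO(2)$ \cite{Lod}.

Let $O(2)$ act on lax symmetric monoidal additive invariants through $O(2)\to C_2$ and $(-)^\op$. The previous paragraph makes $\THH$ a homotopy fixed point. Since $K$ is initial, the trace $K\to\THH$ is uniquely a map of homotopy fixed points.

For commutative $R$, the cyclic bar construction is the tensor of $R$ with the simplicial circle, and the reflection acts through the dihedral structure of that circle (compare \cite{AKGH}). So we get a natural $O(2)$-equivariant ring map
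\[
K(R)\longrightarrow(O(2)/C_2)\otimes R,
\]
where $\TT$ acts trivially on the source.

Now let $O(2)$ act on $R$. Restrict this action to $C_2$, pull it back along $O(2)\to C_2$, and combine it with the action above. The target becomes the commutative ring induced from the $C_2$-ring $R$ along $C_2\subset O(2)$. The counit maps it equivariantly to $R$. Taking $\TT$-fixed points gives the result.
\end{proof}

\subsection{A ring between two heights}

Put $h=n+1$, and let $E=E_h(k)$ be a closed Lubin--Tate ring with a real $G$-action. Write
\[
\pi_*E=E_0[\beta^{\pm1}],\qquad E_0=W(k)[[u_1,\dots,u_n]],\qquad|\beta|=2,
\]
and set $u_0=p$ and $u_h=1$. Choose a complex orientation $t\in\pi_{-2}E^{B\TT}$ and put $w=\beta t$. We can arrange that
\[
[p](w)\equiv u_iw^{p^i}\pmod{u_0,\dots,u_{i-1},w^{p^i+1}}\qquad(0\le i\le h).
\]
Let $\xi=[p](w)/w\in E_0[[w]]$.

\subsubsection{A generic point of the formal group}

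Let $G$ act on $E^{B\TT}$ through its action on $E$, combined with conjugation on $\TT$ via $G\to C_2$. Both $\psi^{-1}$ and conjugation act on $\pi_0E^{B\TT}=E_0[[w]]$ by $w\mapsto[-1](w)$. So $C_2$ acts trivially on this ring.

The $p$-th power map of $\TT$ gives an equivariant endomorphism $[p]^*$ of $E^{B\TT}$. Modulo $I_h$, it maps $k[[w]]$ isomorphically onto its subring of $p^h$-th powers. By Lemma \ref{lem:recognize},
\[
L_{K(h)}\varinjlim_{[p]^*}E^{B\TT}\simeq E_h(k[[w]]^{\mathrm{perf}}).
\]
Let $L$ be a completed algebraic closure of $k((w))$, with valuation ring $\cO$. The generator of $\ZZ$ acts on $k[[w]]$ preserving the valuation, and we choose an extension of it to $\cO$. We let $C_2$ act trivially on $\cO$. By the functoriality of Lubin--Tate rings, we obtain a $G$-action on $E_h(\cO)$ and an equivariant map
\[
E^{B\TT}\longrightarrow E_h(\cO).
\]

Put $B=\pi_0E_h(\cO)=W(\cO)[[u_1,\dots,u_n]]$. We record three properties.
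\begin{enumerate}
\item[(a)] The ring $B$ is derived complete for $(I_h,w)$, since $B/I_h=\cO$ is $w$-complete. In particular it is derived $\xi$-complete.
\item[(b)] The residue map $\cO\to k$ induces $B\to E_0$, and the composite $E_0[[w]]\to B\to E_0$ is evaluation at $w=0$. Indeed, restriction to the base point of $B\TT$ defines an $E$-algebra map $E_h(k[[w]]^{\mathrm{perf}})\to E$, and such a map is determined by its reduction modulo $I_h$.
\item[(c)] The group $C_2$ acts on $E_h(\cO)$ by $\psi^{-1}$, and hence trivially on $B$.
\end{enumerate}

\subsubsection{The Tate construction}

Let $e=\tau_{\ge0}E$, with $\TT\rtimes G$ acting through $G$. Put
\[
A=\tau_{\ge0}(e^{B\TT})=\tau_{\ge0}(E^{B\TT}),\qquad A'=\tau_{\ge0}E_h(\cO),
\]
and define
\[
Z=e^{t\TT}\otimes_AA',\qquad z=e^{tC_p}\otimes_AA'.
\]
The ring $z$ has an action of $\overline\TT\rtimes G\cong O(2)\times\ZZ$, where $\overline\TT=\TT/C_p$. There is a $G$-equivariant ring map $Z\to z^{h\overline\TT}$.

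\begin{lem}\label{lem:homotopy}
We have $\pi_*Z=B[t^{\pm1}]$ and $\pi_*z=(B/\xi)[t^{\pm1}]$. The generator of $C_2$ acts on $\pi_{2i}$ of either ring by $(-1)^i$. The map $Z\to z^{h\overline\TT}$ is an equivalence.
\end{lem}

\begin{proof}
We have $\pi_*A=E_0[[w]][\beta]$ and $\pi_*A'=B[\beta]$. The ring $e^{t\TT}=e^{B\TT}[t^{-1}]$ has homotopy $E_0[[w]][t^{\pm1}]$, with $\beta=wt^{-1}$. The $E_2$-page of the K\"unneth spectral sequence for $Z$ is therefore $\mathrm{Tor}^{E_0[[w]]}(E_0[[w]][t^{\pm1}],B)$, which is $B[t^{\pm1}]$.

The Gysin sequence gives $e^{tC_p}=e^{t\TT}/t\xi$, and so $z=Z/t\xi$. The element $\xi$ is nonzero in the domain $B$, as it reduces to a unit multiple of $w^{p^h-1}$ in $\cO$. This computes $\pi_*z$. The generator of $C_2$ fixes $w$ and negates $\beta$, so it negates $t$. By (c) it fixes $B$.

The Euler class of the standard character of $\overline\TT$ is $t\xi$. As for any $e$-module with a circle action, $z^{h\overline\TT}$ is complete for this class, and the quotient by it is $z$. The same holds for $Z$, by (a). So the map between them is an equivalence.
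\end{proof}

\begin{prop}\label{prop:heights}
\hfill
\begin{enumerate}
\item The ring $E'=L_{K(h)}Z$ is a closed Lubin--Tate ring of height $n+1$.
\item The ring $z$ is $K(h)$-acyclic.
\item The ring $E^\sharp=L_{K(n)}z$ is a closed Lubin--Tate ring of height $n$.
\end{enumerate}
\end{prop}

\begin{proof}
In $\pi_*Z$ the class $v_i=u_i\beta^{p^i-1}$ is a unit multiple of $u_iw^{p^i-1}$. Inverting $v_h$ thus amounts to inverting $w$. The sequence $u_0,\dots,u_n$ is regular in $B$ with quotient $\cO$, and $\cO[w^{-1}]=L$. So Lemma \ref{lem:recognize} gives (1). Since $\xi$ is invertible in $L$, we also get (2).

For (3), suppose first that $n=0$. Then $B=W(\cO)$. The element $\xi$ is nonzero modulo $p$, and by (b) it maps to $p\in W(k)$. It is therefore primitive of degree one, and $(B/\xi)[1/p]$ is a characteristic zero untilt of $L$. Such an untilt is an algebraically closed field \cite[\S2.2]{FF}.

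Now suppose that $n\ge1$. Inverting $v_n$ amounts to inverting $u_nw$. In $E_0[[w]]/I_n=k[[u_n,w]]$ we can write $[p](w)=w^{p^n}\theta$, where
\[
\theta=a\,u_n+b\,w^{p^h-p^n}
\]
for units $a$ and $b$. By Lemma \ref{lem:recognize}, it suffices to show that $\theta$ is nonzero in the domain $B/I_n=\cO[[u_n]]$, and that $(\cO[[u_n]]/\theta)[(u_nw)^{-1}]$ is an algebraically closed field.

Regard $\theta$ as a power series in $u_n$ over $\cO$. Its constant term $\theta_0$ is a unit multiple of $w^{p^h-p^n}\in\cO$, so it is a nonzero nonunit. By (b), $\theta$ reduces to $u_n$ in $k[[u_n]]$. Hence $\theta=\theta_0+u_nU$ with $U$ a unit of $\cO[[u_n]]$. We may take $u_nU$ as a new variable. Since $\cO$ is $\theta_0$-adically complete, we find
\[
\cO[[u_n]]/\theta\cong\cO .
\]
In this quotient, $u_n$ and $w^{p^h-p^n}$ are both unit multiples of $\theta_0$. Inverting them gives the field $L$.
\end{proof}

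\subsection{Proof of Theorem \ref{thm:D}}\label{sub:proofD}

We use the purity theorem \cite{LMMT,CMNN}: a map of ring spectra which is a $T(n)\oplus T(n+1)$-equivalence induces an equivalence on $L_{T(n+1)}K$.

Take $E'$ and $E^\sharp$ as in Proposition \ref{prop:heights}. Their $G$-actions are real by Lemma \ref{lem:homotopy}. Localizing $e\to Z$ gives an equivariant map $E\to E'$. Proposition \ref{prop:trace} and Lemma \ref{lem:homotopy} give an equivariant ring map
\[
K(z)\longrightarrow z^{h\overline\TT}\simeq Z\longrightarrow E'.
\]
For complex orientable rings, $T(i)$-localization agrees with $K(i)$-localization. So $z\to E^\sharp$ is a $T(n)$-equivalence between $T(n+1)$-acyclic rings. By purity and Proposition \ref{prop:facts}(1), we obtain an equivariant map
\[
\cK(E^\sharp)\simeq L_{T(n+1)}K(z)\longrightarrow E'.
\]

So far the action on the source involves reversal, and we must express it in terms of duality. It arises from a structure of homotopy fixed point on $\Perf(E^\sharp)$, for the action of $G$ on rigid symmetric monoidal $\infty$-categories through $(-)^\op$. Duality trivializes that action. So this structure is the combination of duality with some action of $G$ on the symmetric monoidal $\infty$-category $\Perf(E^\sharp)$, or equivalently on the ring $E^\sharp$.

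We equip $E^\sharp$ with this new action, and it remains to see that it is real. Reversal is the identity on the underlying space of $\End(\one)$, and so is duality, by Lemma \ref{lem:trivial}. The new action therefore agrees with the old one on nonnegative homotopy groups, and by periodicity on all of them. \qed

\section{Computations in the $K(n)$-local sphere}\label{sec:comp}

\subsection{The second supplement}

The following statement contains Theorem \ref{thm:B}, which is the case $N=n$.

\begin{thm}\label{thm:supplement}
Let $p=2$ and $0\le n\le N$. Let $E$ be a closed Lubin--Tate ring of height $n$ with a real action of $G$, and let $g$ be the generator of $\ZZ\subset G$. Then
\[
\kappa_G(E)=\frac{\chi(g)^2-1}{8}\cdot x^ny .
\]
\end{thm}

\begin{proof}
We induct on $n$, keeping $N$ fixed. If $n=0$, the higher homotopy groups of $E^\times$ are rational, so we may replace $E^\times$ by $(\pi_0E)^\times$ in computing the Kummer class. The cardinality of $B^NC_2$ is $2^{\pm1}$. Thus $\kappa_G(E)$ is the classical Kummer character $\gamma\mapsto\gamma(\sqrt2)/\sqrt2$. It vanishes on $C_2$, which acts trivially on $\pi_0E$, and its value on $g$ is given by (\ref{eq:gauss}).

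Suppose the theorem holds at height $n$, and let $E$ have height $n+1\le N$. Choose $E\to E'\leftarrow\cK(E^\sharp)$ as in Theorem \ref{thm:D}. By Proposition \ref{prop:step}, the value $\chi(g)$ is the same for $E$, $E'$ and $E^\sharp$, and
\[
\kappa_G(E)=\kappa_G(E')=x\cdot\kappa_G(E^\sharp)=\frac{\chi(g)^2-1}{8}\cdot x^{n+1}y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Since $\chi$ is surjective, there is $g\in\Aut(E_n)$ with $\chi(g)=5$. It commutes with the central element $\psi^{-1}$, and Theorem \ref{thm:B} gives $\kappa_G(E_n)=x^ny\ne0$. This class is the image of the Kummer class under $\Sph_{T(n)}\to\Sph_{K(n)}\to E_n^{hG}$. So the strict unit is not a square in any of these rings.
\end{proof}

The same argument separates Hermitian from ordinary $K$-theory at every height.

\begin{cor}
Let $p=2$ and $n\ge1$. The image of $c_n$ is trivial in $\cK(S)$ for every $T(n-1)$-local ring $S$, where we use its lift to $\Sph_{T(n)}$. It is nontrivial in $\cK(\Sph_{K(n-1)})^{hC_2}$. In particular, there is no commutative ring map $\cK(S)\to\Sph_{K(n)}$.
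\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:C}(2), as $a_\sigma$ is non-equivariantly null. Together with Theorem \ref{thm:A}(1) it implies the last. For the second, apply Theorem \ref{thm:D} to the action in the previous proof. We get a ring map $\cK(\Sph_{K(n-1)})^{hC_2}\to(E')^{hG}$, and $\kappa_G(E')\ne0$.
\end{proof}

\subsection{The upper bound}

Let $p$ be arbitrary and $1\le n\le N$. Put $E=E_n$ and $\GG=\Aut(E)$. By \cite{DH}, the sphere $\Sph_{K(n)}$ is the totalization of a cosimplicial ring $E^\bullet$, where $E^q=C(\GG^q,E)$ is the Lubin--Tate ring of the locally constant functions $\GG^q\to\overline\FF_p$. A similar descent for finite groups is used by Li and Luecke \cite{LL}. For the profinite group we need the following extension of Proposition \ref{prop:facts}(3).

\begin{prop}[Keidar {\cite[Theorems D and 6.30]{Kei}}]\label{prop:keidar}
For a profinite set $T$, the space $\Map(\ZZ/p^r,\Sigma C(T,E)^\times)$ is a $K(C(T,\mu_{p^r}(E)),n+1)$.
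\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
We show that $c=c_{\Sph_{K(n)}}$ satisfies $c^{w_n}=1$ for every $N\ge n$.

First we extend $c^{w_n}$ over $\ZZ[1/p]$. The obstruction is $w_n$ times an element of the group $\pi_0\Map(\QQ_p/\ZZ_p,\Sigma\Sph_{K(n)}^\times)$. The map
\[
\Map(\QQ_p/\ZZ_p,\Sigma\Sph_{K(n)}^\times)\longrightarrow\mathrm{Tot}\,\Map(\QQ_p/\ZZ_p,\Sigma(E^\bullet)^\times)
\]
is an inclusion of components, because $\Sigma\Sph_{K(n)}^\times$ is the $1$-connective cover of $\mathrm{Tot}\,\Sigma(E^\bullet)^\times$. Pass to the limit over $r$ in Proposition \ref{prop:keidar}, where the transition maps on homotopy groups are surjective. We find that $\pi_0$ of the target is the continuous cohomology $H^{n+1}(\GG;\ZZ_p(\chi))$.

A central element $a\in\ZZ_p^\times\subset\GG$ acts trivially on this cohomology group. It also acts as multiplication by $\chi(a)=a^{\pm n}$. Hence the group is killed by $w_n$, and the extension exists.

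Next we show that the extension is trivial. By Lemma \ref{lem:recognize}, the $K(n)$-local group algebra $E[\ZZ[1/p]]$ is the Lubin--Tate ring of $\overline\FF_p[s^{\pm1/p^\infty}]$. So $\Map(\ZZ[1/p],(E^q)^\times)$ is the discrete set $(\pi_0E^q/I_n)^\times$. Totalizing, a map $\ZZ[1/p]\to\Sph_{K(n)}^\times$ is determined up to homotopy by the image of $1$ in $\overline\FF_p^\times$. In our case this image is $1$, since $|B^NC_p|=p^{\binom{n-1}{N}}=1$ in $\pi_0E$ \cite[Lemma 5.3.3]{CSY1}.
\end{proof}

For odd $n$, we have $w_n=2$ at the prime $2$ and $w_n=1$ at odd primes. This gives the last sentence of Theorem \ref{thm:A}. We end with the consequence for underlying cardinalities, which extends the odd primary half of Theorem \ref{thm:CY}.

\begin{cor}
For every $(n-1)$-connected $\pi$-finite $p$-space $A$, we have $|A|^{w_n}=1$ in $\pi_0\Sph_{K(n)}$. In particular, $|A|=1$ whenever $p-1$ does not divide $n$.
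\end{cor}

\begin{proof}
The space $A$ is nilpotent, so it is built by principal fibrations with fibers $B^NC_p$ for various $N\ge n$. Cardinality is multiplicative in such fibrations \cite[Theorem A(4)]{CSY2}. Each $|B^NC_p|$ has order dividing $w_n$ by the preceding proof.
\end{proof}

\end{document}
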